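\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\e{\varepsilon}
\def\cH{\mathcal H}
\def\cF{\mathcal F}
\def\cK{\mathcal K}
\def\hm{\mathfrak m}
\def\one{\mathbf 1}
\DeclareMathOperator{\dist}{dist}

\title{\bf Sharp Homogenization Rates for Multi-domains Periodic Control Problems with Arbitrary Interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study periodic Bellman equations whose Hamiltonian jumps across an interface. Barles, Briani, Chasseigne and Tchou proved that the minimal and the maximal Ishii solutions homogenize when the interface is a $W^{2,\infty}$ hypersurface. We remove every assumption on the interface and find the optimal rates. For two domains and Lipschitz data, the minimal solution always converges at the rate $\e^{1/2}$, and so does the maximal one if the interface has Lebesgue measure zero. For a general interface the maximal solution converges at the rate $\e^{1/3}$, and this exponent is attained in dimension three and higher. Arbitrary moduli of continuity and several domains are also covered.
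\end{abstract}

\noindent{\bf AMS Class. No}: 35B27, 35F21, 49L20, 49L25.

\section{Introduction}

Let $\Omega_1,\dots,\Omega_m$ be disjoint, open, $\Z^N$-periodic sets whose closures cover $\R^N$. For $\lambda>0$ and small $\e>0$ we consider
\begin{equation}\label{eq:main}
\lambda u+H_i\Big(x,\frac x\e,Du\Big)=0\quad\text{in }\e\Omega_i,\qquad i=1,\dots,m,
\end{equation}
where the $H_i$ are coercive and convex in the gradient. The model case is
\begin{equation}\label{eq:bellman}
H_i(x,y,p)=\sup_{\alpha\in A_i}\{-b_i(x,y,\alpha)\cdot p-l_i(x,y,\alpha)\}.
\end{equation}
On the interface we impose Ishii's conditions: subsolutions are tested with the smallest of the adjacent Hamiltonians, and supersolutions with the largest. This does not single out one solution, but there is a minimal one, $U^-_\e$, and a maximal one, $U^+_\e$.

Suppose that $m=2$ and that $\cH=\partial\Omega_1=\partial\Omega_2$ is a $W^{2,\infty}$ hypersurface. Then $U^-_\e$ and $U^+_\e$ are the value functions associated with all strategies and with the regular strategies, respectively \cite{BBC,BBC2}. In this setting Barles, Briani, Chasseigne and Tchou \cite[Theorems 4.5 and 5.5]{BBCT} proved that $U_\e^\pm$ converges locally uniformly to the solution $U^\pm$ of
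\begin{equation}\label{eq:eff}
\lambda U^\pm+\bar H^\pm(x,DU^\pm)=0\quad\text{in }\R^N,
\end{equation}
and that $\bar H^+$ and $\bar H^-$ may differ. No rate is given there.

Our aim is to prove this convergence for every partition, with the best possible error. For two domains and data that are Lipschitz continuous in $x$, we obtain
\begin{align*}
\|U^-_\e-U^-\|_\infty&\le C\e^{1/2}&&\text{for every interface (Theorem \ref{th:minus}),}\\
\|U^+_\e-U^+\|_\infty&\le C\e^{1/2}&&\text{if $\cH$ has Lebesgue measure zero (Theorem \ref{th:null}),}\\
\|U^+_\e-U^+\|_\infty&\le C\e^{1/3}&&\text{for every interface (Theorem \ref{th:general}).}
\end{align*}
The constant does not depend on the partition. The first two bounds are optimal for $N\ge2$ and the third for $N\ge3$ (Theorems \ref{th:ex1} and \ref{th:ex2}). In particular, the measure assumption in the second line cannot be dropped. All these statements are proved for an arbitrary modulus of continuity in $x$. We do not know whether the third bound is optimal when $N\le2$.

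The difficulty lies with $U_\e^+$. Its subsolution condition involves $\min(H_1,H_2)$, which is not convex. On a rough interface there is no normal vector, so the regular strategies and tangential Hamiltonians of \cite{BBCT} are not available. Our substitute is Theorem \ref{th:lattice}: if the interface is negligible, the minimum of two Ishii subsolutions is a subsolution. The proof rests on the fact that a Lipschitz map of the plane sends null sets to null sets. This property is enough to recover a discrete control formula. When the interface has positive measure, it can instead act as a second player, and this is how the exponent $1/3$ appears.

For continuous Hamiltonians, homogenization goes back to Lions, Papanicolaou and Varadhan \cite{LPV}, and Capuzzo-Dolcetta and Ishii \cite{CDI} obtained the rate $\e^{1/3}$ without convexity. In the convex case, Tran and Yu \cite{TY} obtained the rate $\e$ in the absence of a slow variable, using a curve cutting lemma of Burago \cite{Bu}. Han and Jang \cite{HJ} then obtained $\e^{1/2}$ with a slow variable, by freezing it over short times. We use these three methods, in forms which require no regularity in the fast variable. The results for $U^-_\e$ and the bound $\e^{1/3}$ are adaptations of them. The main new points are Theorems \ref{th:lattice}, \ref{th:null} and \ref{th:ex2}. Among related works, Forcadel and Rao \cite{FR} treat planar multi-domains in the situation corresponding to $U_\e^-$, and Camilli and Siconolfi \cite{CS} homogenize measurable eikonal equations with a different notion of solution. We refer to \cite{BC} for the general theory of discontinuous Hamiltonians.

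Section \ref{s:ass} contains the assumptions, and Section \ref{s:fixed} the construction of $U_\e^\pm$. Sections \ref{s:minus} and \ref{s:plus} deal with $U^-_\e$ and $U^+_\e$ in turn. The examples are in Section \ref{s:ex}, and two auxiliary lemmas are in the appendix.

\section{Assumptions and notions of solutions}\label{s:ass}

Fix $\delta>0$, $M\ge1$ and a continuous, concave, increasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\omega(r)\ge r$. Let $\cF$ be the class of functions $F(x,y,p)$ that are $\Z^N$-periodic in $y$, uniformly continuous for bounded $p$, and satisfy
\begin{gather}
\delta|p|-M\le F(x,y,p)\le M(1+|p|),\qquad |F(x,y,p)-F(x,y,q)|\le M|p-q|,\label{eq:F1}\\
|F(x,y,p)-F(x',y,p)|\le M\omega(|x-x'|)(1+|p|).\label{eq:F2}
\end{gather}
We assume throughout:
\begin{itemize}
\item[{[H]}] Each $H_i$ belongs to $\cF$ and is convex in $p$.
\end{itemize}
The Hamiltonians \eqref{eq:bellman} of \cite{BBCT} satisfy [H] for a suitable $\omega$. (The controllability condition is written there for $y\in\cH$, but it is used at every point, for instance for the Lipschitz bounds, and we read it in that way.)

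Set $I(y)=\{i:y\in\overline\Omega_i\}$ and $\cH_k=\{y:\#I(y)=k\}$. The interface is $\cH=\bigcup_{k\ge2}\cH_k$. Note that $I(y')\subset I(y)$ for $y'$ near $y$. Put
\[
H_{\min}(x,y,p)=\min_{i\in I(y)}H_i(x,y,p),\qquad H_{\max}(x,y,p)=\max_{i\in I(y)}H_i(x,y,p).
\]
An \emph{Ishii subsolution} of \eqref{eq:main} is a usc viscosity subsolution of $\lambda u+H_{\min}(x,x/\e,Du)=0$. An \emph{Ishii supersolution} is an lsc viscosity supersolution of the same equation with $H_{\max}$. We use the same terms for the cell and evolution problems.

Write $\hm^d$ for the $d$-dimensional Hausdorff measure. The following condition is assumed only where stated.
\begin{itemize}
\item[{[N]}] For $k=2,\dots,m$, $\hm^{d_k}(\cH_k)=0$, where $d_k=\max(N+2-k,1)$.
\end{itemize}
\emph{For two domains, {\rm[N]} says exactly that $\cH$ has Lebesgue measure zero.} It also holds for all polygonal partitions of the plane, and whenever $k$ domains meet only along sets of the generic dimension $\max(N+1-k,0)$.

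The errors will be measured by
\[
r_1(\e)=\inf_{h>0}\Big\{\omega(h)+\frac\e h\Big\},\qquad r_2(\e)=\inf_{h>0}\Big\{\omega(h)+\sqrt{\frac\e h}\Big\}.
\]
Both tend to $0$ with $\e$. If $\omega(r)=r$, they are of order $\e^{1/2}$ and $\e^{1/3}$. Unless otherwise stated, $C$ depends only on $N,\lambda,\delta,M$.

We use the following classical facts for $F\in\cF$, convex or not; see \cite{Ba,LPV,Tr}.

\medskip\noindent{\bf(a)} The equation $\lambda u+F(x,x/\e,Du)=0$ has a comparison principle for bounded semicontinuous sub- and supersolutions, and a unique bounded solution. This solution satisfies $|\lambda u|\le M$ and is $K_0$-Lipschitz, with $K_0=2M/\delta$.

\medskip\noindent{\bf(b)} Fix $x$. If $g$ is $K$-Lipschitz, the problem $w_t+F(x,y,Dw)=0$, $w(\cdot,0)=g$, has a unique Lipschitz solution $S^F_tg$. It satisfies $|w_t|\le M(1+K)$ and $|Dw|\le K':=M(2+K)/\delta$. Comparison is local: to compare a Lipschitz subsolution and a Lipschitz supersolution at $(y,t)$, it suffices to have the inequalities and the initial ordering over the ball $B(y,2Mt)$.

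\medskip\noindent{\bf(c)} There is a unique constant $\bar F(x,p)$ for which $F(x,y,p+DV)=\bar F(x,p)$ has a periodic solution. It is the least constant admitting a periodic subsolution. The function $\bar F$ satisfies \eqref{eq:F1}, and \eqref{eq:F2} with $C$ in place of $M$. For $\rho>0$, the periodic solution $v=v(y;x,p)$ of $\rho v+F(x,y,p+Dv)=0$ satisfies
\begin{gather}
|\rho v|+|Dv|+|DV|\le C(1+|p|),\qquad |\rho v+\bar F(x,p)|\le C\rho(1+|p|),\label{eq:v1}\\
\rho\|v(\cdot;x,p)-v(\cdot;x',p')\|_\infty\le M|p-p'|+\sup_{y,\ |q|\le C(1+|p|)}|F(x,y,q)-F(x',y,q)|.\label{eq:v2}
\end{gather}

\section{The extremal solutions at fixed $\e$}\label{s:fixed}

For $j\ge1$ let
\[
F_j^+=\min_{1\le i\le m}\{H_i+j\dist(y,\Omega_i)\},\qquad F_j^-=\max_{1\le i\le m}\{H_i-j\dist(y,\Omega_i)\}.
\]
Then $\min_iH_i\le F_j^+\le H_{\min}\le H_{\max}\le F_j^-\le\max_iH_i$, and so $F_j^\pm\in\cF$. Moreover $F_j^+\uparrow H_{\min}$ and $F_j^-\downarrow H_{\max}$ pointwise, and $F_j^-$ is convex in $p$. Let $u^\pm_{\e,j}$ be the solution given by (a) for $F_j^\pm$.

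\begin{pro}\label{p:ext}
As $j\to\infty$, $u^\pm_{\e,j}$ converges locally uniformly to a $K_0$-Lipschitz Ishii solution $U_\e^\pm$ of \eqref{eq:main}. Every bounded Ishii subsolution lies below $U^+_\e$, and every bounded Ishii supersolution lies above $U_\e^-$.
\end{pro}

\begin{proof}
Both sequences are monotone, bounded and $K_0$-Lipschitz, so they converge locally uniformly. For $j\ge j_0$ we have $F^+_{j_0}\le F_j^\pm\le F^-_{j_0}$. By stability, both limits are subsolutions for $F_{j_0}^+$ and supersolutions for $F^-_{j_0}$. Letting $j_0\to\infty$ in the viscosity inequalities shows that they are Ishii solutions. Finally, an Ishii subsolution is a subsolution for $F_j^+$, so it lies below $u^+_{\e,j}$ for every $j$. Supersolutions are treated in the same way.
\end{proof}

By \cite[Theorem 3.5]{BBCT}, these are the two value functions of that paper when the interface is smooth.

\section{The homogenization result for $U_\e^-$}\label{s:minus}

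Both signs are kept in this section, since its arguments are used again for $U_\e^+$.

\subsection{The cell problem and the effective Hamiltonians}

The sequences $\overline{F_j^\pm}$ are monotone and locally equicontinuous. We define
\[
\bar H^\pm=\lim_{j\to\infty}\overline{F_j^\pm}.
\]
These functions satisfy the bounds stated for $\bar F$ in (c), so \eqref{eq:eff} has a unique bounded solution $U^\pm$. By stability, $U^\pm$ is the locally uniform limit of the solutions $\bar u_j^\pm$ of $\lambda u+\overline{F_j^\pm}(x,Du)=0$.

Passing to the limit in (c), as in Proposition \ref{p:ext}, gives two further facts. First, $\bar H^+(x,p)$ is the least constant $c$ for which
\begin{equation}\label{eq:cell}
H_{\min}(x,y,p+DV)\le c
\end{equation}
has a periodic Lipschitz viscosity subsolution. Second, by \eqref{eq:v1}, $\bar H^\pm=-\lim_{\rho\to0}\rho V^\pm_\rho$, where $V_\rho^\pm$ are the extremal Ishii solutions of the $\rho$-problem. Thus, for a smooth interface, $\bar H^\pm$ are the effective Hamiltonians of \cite{BBCT}.

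\subsection{The evolution problem with frozen slow variable}

Fix $x$ and omit it from the notation. For Lipschitz $g$, let $S_t^\pm g=\lim_jS_t^{F_j^\pm}g$. As in Proposition \ref{p:ext}, the limit is locally uniform, and it is the maximal (sign $+$) or minimal (sign $-$) Lipschitz Ishii solution with initial datum $g$.

The operators $S_t^\pm$ are monotone, commute with constants and with integer translations, and satisfy the bounds in (b). By local comparison,
\begin{equation}\label{eq:speed}
|S_tf(y)-S_tg(y)|\le\sup_{B(y,2Mt)}|f-g|
\end{equation}
for $S=S^{F_j^\pm}$, hence for $S=S^\pm$. This inequality also lets the semigroup property pass to the limit. Let $\bar S^\pm_t$ be the semigroup of $w_t+\bar H^\pm(Dw)=0$. The property that matters is
\begin{equation}\label{eq:min}
S_t\min(f,g)=\min(S_tf,S_tg)\quad\text{for all Lipschitz $f,g$ and all $t\ge0$.}
\end{equation}

\begin{pro}\label{p:frozen}
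Fix a sign, and suppose that $S=S^\pm$ satisfies \eqref{eq:min}. Then $\bar H=\bar H^\pm$ is convex in $p$, and
\[
\|S_tg-\bar S_tg\|_\infty\le C(N,\delta,M,K)
\]
for all $t\ge0$ and all $K$-Lipschitz $g$.
\end{pro}

\begin{proof}
In this proof $C$ may depend on $K>0$. By the bound on $w_t$, it suffices to consider integer times $t=n\ge1$.

\emph{Step 1: a discrete control formula.} Let $c(y,z)=S_1(K'|\cdot-z|)(y)$. This function is $C$-Lipschitz and invariant under simultaneous integer translations of $y$ and $z$, and
\begin{equation}\label{eq:c}
\big|c(y,z)-K'|y-z|\big|\le C.
\end{equation}
A $K'$-Lipschitz function $f$ is the infimum of the cones $f(z)+K'|\cdot-z|$, $z\in\mathbb Q^N$. It is therefore a locally uniform limit of finite minima of such cones. By \eqref{eq:min} and \eqref{eq:speed}, $S_1f(y)=\inf_z\{c(y,z)+f(z)\}$. All the functions $S_ng$ are $K'$-Lipschitz, so
\[
S_ng(y)=\inf_z\{c_n(y,z)+g(z)\},\qquad c_n(y,z)=\inf\Big\{\sum_{l=1}^nc(y_{l-1},y_l):y_0=y,\ y_n=z\Big\}.
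\]
The functions $c_n$ are Lipschitz uniformly in $n$, and $c_n\ge-Cn$. Put $a_n(\xi)=c_n(\xi,0)$. By periodicity, $|c_n(y,z)-a_n(y-z)|\le C$. Hence
\begin{equation}\label{eq:sub}
a_{n+n'}(\xi+\xi')\le a_n(\xi)+a_{n'}(\xi')+C.
\end{equation}
By \eqref{eq:c}, the cost of a chain increases by at most $C$ if we merge two consecutive steps, or if we split a step at a point of its segment. In particular $|a_{n+1}-a_n|\le C$.

\emph{Step 2: cutting chains.} We claim that
\begin{equation}\label{eq:super}
2a_n(\xi)\le a_{2n}(2\xi)+C.
\end{equation}
Take a chain with $y_0=2\xi$ and $y_{2n}=0$, and let $y(s)$, $0\le s\le2n$, be its piecewise affine interpolation. Apply Lemma \ref{l:cut} to $s\mapsto(y(s),s)$. It divides $[0,2n]$ into at most $N+2$ intervals, sorted into two families. Each family has total length $n$ and total displacement $-\xi$.

Insert the points $y(s)$ at the endpoints of these intervals into the chain. This costs at most $C$. Each family is now a union of at most $N+2$ chains, with $n'$ steps in total, where $|n'-n|\le2(N+2)$. By \eqref{eq:sub}, its cost is at least $a_{n'}(\xi)-C\ge a_n(\xi)-C$. Adding the two families proves \eqref{eq:super}.

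\emph{Step 3: the limit.} By \eqref{eq:sub} and Fekete's lemma, $\ell(v)=\lim_na_n(nv)/n$ exists and $n\ell(v)\le a_n(nv)+C$. Iterating \eqref{eq:super} gives $a_n(nv)\le n\ell(v)+C$. The function $\ell$ is Lipschitz and bounded below, and it is convex by \eqref{eq:sub}. Thus
\begin{equation}\label{eq:HL}
\Big|S_ng(y)-\inf_v\{g(y-nv)+n\ell(v)\}\Big|\le C.
\end{equation}
Take $g(y)=p\cdot y$ with $|p|\le K$. Comparison with the correctors of $F_j^\pm$ gives $|S_ng-g+n\bar H(p)|\le C$. So $\bar H$ agrees on $\overline B_K$ with the convex conjugate $\ell^*$. As $K$ is arbitrary, $\bar H$ is convex.

By the Hopf--Lax formula, $\bar S_ng(y)$ is the infimum in \eqref{eq:HL} with $\bar H^*$ in place of $\ell$. Since $g$ is $K$-Lipschitz, neither infimum changes if $\ell$ and $\bar H^*$ are replaced by their inf-convolutions with $K|\cdot|$. These two finite convex functions have the same conjugate, namely $\bar H$ on $\overline B_K$ and $+\infty$ outside. They are therefore equal.
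\end{proof}

\subsection{The convergence result}

\begin{pro}\label{p:rate}
Fix a sign. If $S^\pm$ satisfies \eqref{eq:min} for every frozen $x$, then $\|U_\e^\pm-U^\pm\|_\infty\le Cr_1(\e)$.
\end{pro}

\begin{proof}
We omit the sign. Fix $x_0$ and $h>0$, and freeze the slow variable at $x_0$. Put
\[
S^\e_hg(x)=\e\,S_{h/\e}\big[\e^{-1}g(\e\,\cdot)\big](x/\e).
\]
The semigroup $\bar S$ is invariant under this scaling. Proposition \ref{p:frozen} therefore gives $\|S_h^\e U_\e-\bar S_hU_\e\|_\infty\le C\e$.

In $B(x_0,2Mh)\times(0,\infty)$, the function $W(x,t)=u_{\e,j}(x)+\lambda u_{\e,j}(x_0)t$ satisfies, in the viscosity sense,
\[
-C\omega(h)\le W_t+F_j(x_0,x/\e,DW)\le C\omega(h).
\]
This follows from \eqref{eq:F2}, the Lipschitz bound and the properties of $\omega$. We apply local comparison and let $j\to\infty$, using \eqref{eq:speed}, to obtain
\[
|(1+\lambda h)U_\e(x_0)-S_h^\e U_\e(x_0)|\le Ch\omega(h).
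\]
In the same way, $|(1+\lambda h)U(x_0)-\bar S_hU(x_0)|\le Ch\omega(h)$. Since $\bar S_h$ does not increase uniform distances,
\[
(1+\lambda h)|U_\e(x_0)-U(x_0)|\le\|U_\e-U\|_\infty+C(h\omega(h)+\e).
\]
Take the supremum over $x_0$, divide by $\lambda h$, and optimize in $h$.
\end{proof}

\begin{theo}\label{th:minus}
Assume {\rm[H]}. For every partition and every $\e>0$, $\|U_\e^--U^-\|_\infty\le Cr_1(\e)$.
\end{theo}

\begin{proof}
For a continuous convex Hamiltonian, the minimum of two Lipschitz subsolutions is a subsolution. Together with comparison, this gives \eqref{eq:min} for each $S^{F_j^-}$, hence for $S^-$. Proposition \ref{p:rate} applies.
\end{proof}

\section{The homogenization result for $U_\e^+$}\label{s:plus}

The Hamiltonians $F_j^+$ are not convex, so the last argument is not available. We prove \eqref{eq:min} directly for the discontinuous problem.

\subsection{The minimum of two Ishii subsolutions}

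The slow variable is again frozen and omitted. We write $z=(y,t)$, and $\nabla$ and $D^+$ for the gradient and the superdifferential in $z$.

\begin{theo}\label{th:lattice}
Assume {\rm[H]} and {\rm[N]}. Let $u,v$ be locally Lipschitz viscosity subsolutions of
\begin{equation}\label{eq:evol}
w_t+H_{\min}(y,Dw)=0
\end{equation}
in an open set $Q\subset\R^{N+1}$. Then $\min(u,v)$ is a subsolution in $Q$.
\end{theo}

\begin{proof}
The sets $Q_k=\{(y,t)\in Q:\#I(y)\le k\}$ are open, $Q_0=\emptyset$ and $Q_m=Q$. We show by induction on $k$ that the minimum of any two locally Lipschitz subsolutions is a subsolution in $Q_k$. Assume this for $k-1$.

Let $w=\min(u,v)$, let $\phi\in C^1$, and let $w-\phi$ have a local maximum at $z_0=(y_0,t_0)$, where $I=I(y_0)$ has $k$ elements. Put $p_0=D\phi(z_0)$. Suppose, for a contradiction, that for some $\theta>0$
\[
\phi_t(z_0)+H_i(y_0,p_0)\ge3\theta\qquad\text{for all }i\in I.
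\]

\emph{Step 1: reduction to finitely many directions.} Choose $b_i\in\partial_pH_i(y_0,p_0)$ and set $e_i=(-b_i,-1)$. Let $L$ be a Lipschitz constant of $u$ and $v$ near $z_0$. Let $B\subset Q_k$ be a small open ball centered at $z_0$, on which $I(y)\subset I$ and $w-\phi\le(w-\phi)(z_0)$.

Suppose that $f$ is an $L$-Lipschitz subsolution near some $z\in B$, and that $q=(p,p_t)\in D^+f(z)$. Then $p_t+H_i(y,p)\le0$ for some $i\in I$. By convexity,
\[
e_i\cdot(q-\nabla\phi(z_0))\ge3\theta+H_i(y,p)-H_i(y_0,p).
\]
If $B$ is small enough, depending on $L$ but not on $f$, this yields $e_i\cdot(q-\nabla\phi(z))\ge2\theta$. Hence the function $\tilde f=f-\phi+\theta t$ has the property
\begin{equation}\label{eq:star}
\max_{i\in I}e_i\cdot q>0\qquad\text{for every }q\in D^+\tilde f(z)
\end{equation}
at all the points of $B$ near which $f$ is an $L$-Lipschitz subsolution.

\emph{Step 2: continuation in a cone.} Let $\Gamma$ be the closed convex cone generated by the $e_i$. Its elements satisfy $|y|\le-Mt$. We claim:
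\begin{quote}
If \eqref{eq:star} holds near $z$, there are points $z'\in z+\Gamma$, arbitrarily close to $z$, with $t'<t$ and $\tilde f(z')\ge\tilde f(z)$.
\end{quote}
(This is an elementary case of the mean value inequalities of Clarke and Ledyaev \cite{CL}.) If not, $z$ is a strict local maximum point of $\tilde f$ on $z+\Gamma$. For large $n$, the function $\tilde f-n\dist^2(\cdot,z+\Gamma)$ then has a local maximum point $z_n$, with $z_n\to z$. The function $\dist^2(\cdot,z+\Gamma)$ is $C^1$ and nonincreasing in each direction $e_i$. This contradicts \eqref{eq:star} at $z_n$.

\emph{Step 3: a generic slice and generic levels.} Let $P$ be the span of the $e_i$, of dimension $d\le\min(k,N+1)$, and let $\Sigma=\cH_k\times\R$. We claim that
\begin{equation}\label{eq:slice}
\hm^2\big(\Sigma\cap(z_1+P)\big)=0\qquad\text{for almost every }z_1.
\end{equation}
For $k=1$ this is clear, since $P$ is a line. For $k\ge2$, [N] gives $\hm^{d_k+1}(\Sigma)=0$, and $d_k+1\le(N+1-d)+2$. So \eqref{eq:slice} follows from Eilenberg's inequality \cite[2.10.25]{Fe}:
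\[
\int^*_{P^\perp}\hm^2\big(\Sigma\cap(z+P)\big)\,dz\le C\,\hm^{N+3-d}(\Sigma).
\]
For $k=2$, Fubini's theorem is enough.

Fix a small $s>0$. Take $z_1=(y_1,t_1)$ satisfying \eqref{eq:slice}, so close to $z_0$ that the compact set $\Gamma_1=\{z\in z_1+\Gamma:t\ge t_1-s\}$ lies in $B$. The map $(\tilde u,\tilde v)$ is Lipschitz, so it sends $\Sigma\cap\Gamma_1$ onto a Lebesgue null subset of $\R^2$. We can therefore choose
\[
(a,b)\notin(\tilde u,\tilde v)(\Sigma\cap\Gamma_1),\qquad a<\tilde u(z_1),\quad b<\tilde v(z_1),
\]
as close as we wish to $(\tilde u(z_1),\tilde v(z_1))$.

\emph{Step 4: a common continuation.} The set $E=\{z\in\Gamma_1:\tilde u(z)\ge a,\ \tilde v(z)\ge b\}$ is compact and contains $z_1$. Let $z^*=(y^*,t^*)$ minimize $t$ on $E$. Suppose that $t^*>t_1-s$. There are three cases.
\begin{itemize}
\item If $\tilde u(z^*)>a$, apply Step 2 to $\tilde v$.
\item If $\tilde v(z^*)>b$, apply Step 2 to $\tilde u$.
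\item Otherwise $(\tilde u,\tilde v)(z^*)=(a,b)$. Then $z^*\notin\Sigma$, so $z^*\in Q_{k-1}$. By the induction hypothesis, $f=\min(u-a,v-b)$ is a subsolution near $z^*$. Apply Step 2 to $\tilde f=\min(\tilde u-a,\tilde v-b)$.
\end{itemize}
In each case we find a point of $E$ with $t<t^*$, which is impossible. Hence $t^*=t_1-s$.

Now let $z_1\to z_0$ and $(a,b)\to(\tilde u(z_0),\tilde v(z_0))$. We obtain $z^*\in z_0+\Gamma$ with $t^*=t_0-s$ and $\tilde w(z^*)\ge\tilde w(z_0)$. This means that $(w-\phi)(z^*)\ge(w-\phi)(z_0)+\theta s$, contrary to the choice of $B$.
\end{proof}

\subsection{The convergence result for negligible interfaces}

\begin{theo}\label{th:null}
Assume {\rm[H]} and {\rm[N]}. Then $\bar H^+$ is convex in $p$, and $\|U_\e^+-U^+\|_\infty\le Cr_1(\e)$ for every $\e>0$.
\end{theo}

\begin{proof}
By Theorem \ref{th:lattice}, $\min(S^+_tf,S^+_tg)$ is a subsolution of \eqref{eq:evol}. It therefore lies below the maximal solution $S_t^+\min(f,g)$. The opposite inequality holds by monotonicity. So \eqref{eq:min} holds, and Propositions \ref{p:frozen} and \ref{p:rate} apply.
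\end{proof}

\begin{rem}
If the $H_i$ do not depend on $x$, Proposition \ref{p:frozen} gives, after scaling, the rate $O(\e)$ for the Cauchy problem with Lipschitz data, uniformly in time. This extends \cite{TY} to the minimal solution for every partition, and to the maximal solution under [N].
\end{rem}

\subsection{The convergence result for arbitrary interfaces}

\begin{theo}\label{th:general}
Assume {\rm[H]}. For every partition and every $\e>0$, $\|U_\e^+-U^+\|_\infty\le Cr_2(\e)$.
\end{theo}

\begin{proof}
Let $F\in\cF$, let $u_\e$ be the solution in (a), and let $u$ solve $\lambda u+\bar F(x,Du)=0$. It suffices to show that
\[
\|u_\e-u\|_\infty\le C(\omega(h)+\rho),\qquad\rho=\sqrt{\e/h},
\]
for then we take $F=F_j^+$ and let $j\to\infty$. We follow \cite{CDI}, taking care that no regularity in $y$ enters the constants. Since $u_\e$ and $u$ are bounded, we may assume that $h\le1$ and that $\rho$ is smaller than a fixed constant.

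Mollifying $F$ in $x$ at scale $h$ keeps it in $\cF$ and changes $u_\e$ and $u$ by at most $C\omega(h)$. So we may also assume $|D_xF|\le C(1+|p|)/h$. Let $\pi$ be the projection onto $\overline B_{K_0+1}$. With $v$ as in (c), put
\[
\psi(y;x,z)=\e\,v\Big(y;z,\pi\Big(\frac{x-z}h\Big)\Big).
\]
By \eqref{eq:v1} and \eqref{eq:v2}, $|\psi|\le C\rho$, and $\psi$ is $\theta$-Lipschitz in $x$ and in $z$, with $\theta=C\e/(\rho h)=C\rho\le1/2$. For $0<\gamma<1/2$, let $(\hat x,\hat z)$ maximize
\[
\Phi(x,z)=u_\e(x)-u(z)-\psi(x/\e;x,z)-\frac{|x-z|^2}{2h}-\gamma|z|,
\]
and put $\hat p=(\hat x-\hat z)/h$.

The function $z\mapsto u(z)+|\hat x-z|^2/(2h)+(\theta+\gamma)|z-\hat z|$ has a minimum at $\hat z$. Hence $|\hat p|\le K_0+1$ and, by Lemma \ref{l:fuzzy},
\begin{equation}\label{eq:d1}
\lambda u(\hat z)+\bar F(\hat z,\hat p)\ge-M(\theta+\gamma).
\end{equation}
Likewise, the function
\[
x\mapsto u_\e(x)-\e v(x/\e;\hat z,\hat p)-\frac{|x-\hat z|^2}{2h}-\theta|x-\hat x|
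\]
has a maximum at $\hat x$. Lemma \ref{l:fuzzy} and the continuity of $F$ give $q,q'$ with $|q|\le K_0$, $|q-q'|\le\theta$ and
\[
\lambda u_\e(\hat x)+F(\hat x,\hat x/\e,q)\le0\le\rho v(\hat x/\e;\hat z,\hat p)+F(\hat z,\hat x/\e,q').
\]
Since $|\hat x-\hat z|\le Ch$, it follows from \eqref{eq:v1} that $\lambda u_\e(\hat x)+\bar F(\hat z,\hat p)\le C(\omega(h)+\rho)$. With \eqref{eq:d1}, this gives $u_\e(\hat x)-u(\hat z)\le C(\omega(h)+\rho+\gamma)$.

Now use $\Phi(x,x)\le\Phi(\hat x,\hat z)$ and let $\gamma\to0$. We get $u_\e-u\le C(\omega(h)+\rho)$. The other inequality follows by applying this one to $-u_\e$ and $-F(x,y,-p)$, since coercivity was used only through the Lipschitz bounds and (c).
\end{proof}

\section{Optimality of the rates: two examples}\label{s:ex}

In this section $\lambda=1$, the modulus $\omega$ is arbitrary, and
\[
f(x)=4\,\omega(\min(|x_1|,1)),\qquad |p|_\infty=\max_l|p_l|.
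\]
We fix an odd $C^1$ function $T$ with $0\le T'\le1$, $|T|\le2$ and $T(s)=s$ on $[-1,1]$.

Each Hamiltonian below is a maximum of finitely many affine functions of $p$, with bounded coefficients that are Lipschitz in $y$. It has the form \eqref{eq:bellman} with $A_i$ a simplex, and it satisfies [H] and the assumptions of \cite{BBCT} on $b_i$ and $l_i$.

\subsection{The rate $r_1$}

The interface plays no role in the first example, which we include for completeness.

\begin{theo}\label{th:ex1}
Let $N\ge2$. For every partition there are Hamiltonians satisfying {\rm[H]} for which $U^\pm_\e(0)-U^\pm(0)\ge r_1(\e)/4$ for all small $\e$.
\end{theo}

\begin{proof}
Let $\sigma=\cos(2\pi y_2)$, and take every $H_i$ equal to
\[
H=\max\{\sigma p_1+\sigma^2-1,\ |p|_\infty-100\}-f(x).
\]
The two extremal solutions coincide. Integrating the cell problem in $y_1$ gives $\bar H+f\ge\sigma p_1+\sigma^2-1$ for every $y_2$. So $\bar H+f\ge|p_1|\ge0$, and $U(0)\le f(0)=0$.

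Define $h$ and $\theta$ by $\theta=\omega(h)=\e/h$. Both tend to $0$ with $\e$. Let
\[
w(x)=\theta-2\e-\e\cos(2\pi x_2/\e)\,T(x_1/h).
\]
Then $w\le\theta$, $|Dw|_\infty\le4\pi$, and, with $y=x/\e$,
\[
\sigma\,\partial_1w+\sigma^2-1=-\theta\sigma^2T'(x_1/h)-(1-\sigma^2).
\]
This is at most $-\theta$ if $|x_1|\le h$. It is at most $0$ elsewhere, where $f\ge\theta$. So $w$ is a subsolution, and $U_\e(0)\ge\theta-2\e$. Finally, $r_1(\e)\le2\theta$ and $\e=o(\theta)$.
\end{proof}

\subsection{The rate $r_2$}

\begin{theo}\label{th:ex2}
Let $N\ge3$. There are two domains with $\partial\Omega_1=\partial\Omega_2=\cH$, Hamiltonians $H_1,H_2$ satisfying {\rm[H]}, and $c>0$ such that
\[
\sup_{|x|\le1}\big(U_\e^+(x)-U^+(x)\big)\ge c\,r_2(\e)\qquad\text{for all small }\e.
\]
In particular, for Lipschitz data the error can be of exact order $\e^{1/3}$.
\end{theo}

The idea is as follows. The variable $y_3$ is a clock. Whenever it lies in a Cantor set of positive measure, the Ishii condition lets an opponent steer $y_2$ inside a well. There are two kinds of wells, and the opponent can be neutralized only by changing wells often, at a price of order $\e$ each time. This mechanism is related to the switching systems in \cite{BJ}, where the exponent $1/3$ also appears.

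\begin{proof}
We write the proof for $N=3$; further variables appear only in $|p|_\infty$. Our data have period $40$ in $y$. Rescaling to period $1$ multiplies $\e$ by $40$ and only changes $c$.

\emph{Step 1: the partition.} Take a Cantor set of measure $1/4$ in $[0,1/2]$, obtained by successively removing middle intervals. Extend it to a $1/2$-periodic set $\cK\subset\R$. Let $O_1$ be the $1$-periodic union of the gaps of odd generation in $[0,1/2]$ and of even generation in $[1/2,1]$. Let $O_2=O_1+1/2$. Then $\R$ is the disjoint union of $O_1$, $O_2$ and $\cK$, and $\partial O_1=\partial O_2=\cK$. Set $\Omega_i=\{y:y_3\in O_i\}$ and
\[
\beta(s)=\int_0^s(\one_{O_1}-\one_{O_2}),\qquad\mu(s)=49+\int_0^s(2-4\cdot\one_{\cK}),\qquad\xi=y_2-\beta(y_3).
\]
The functions $\beta$ and $\mu$ are $1$-periodic, with $|\beta|\le1/4$ and $48\le\mu\le50$. The periodicity of $\mu$ is where the positive measure of $\cK$ is used.

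\emph{Step 2: the Hamiltonians.} We need three auxiliary functions.
\begin{itemize}
\item $\kappa$ is odd, Lipschitz and $20$-periodic. On $[0,10]$ it is nonnegative, equals $1$ on $[3,4]$, and vanishes outside $(2,5)$.
\item $\alpha$ is $1$-Lipschitz and $20$-periodic, with $\alpha(s)=s$ for $|s|\le5$.
\item For $\rho\in\{1,\frac12,\frac14,\dots\}$, $g_\rho$ is defined by
\[
g_\rho(20n+s)=\dist\big(s,\rho(n+2\Z)\big)\qquad(n\in\Z,\ |s|\le5),
\]
and is affine on the remaining intervals. It is $40$-periodic and $1$-Lipschitz, and $0\le g_\rho\le\rho$.
\end{itemize}
Define $g(x_2,\cdot)$ as $g_\rho$ when $x_2=2\rho$, and by affine interpolation in $x_2$ between these values. Let it be $0$ for $x_2\le0$ and $g_1$ for $x_2\ge2$. Then $g$ is $1$-Lipschitz in each variable. Put
\begin{align*}
G(x,y,p)&=p_3+\kappa(y_2)p_2+|p_1-\alpha(\xi)|+g(x_2,\xi),\\
H_1&=\max\{G+p_2,\ |p|_\infty-100\}-f(x),\\
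H_2&=\max\{G-p_2,\ |p|_\infty-100\}-f(x).
\end{align*}

\emph{Step 3: at $x^\rho=(0,2\rho,0)$ we have $U^+(x^\rho)\le-\rho/2$.} Let $p=(p_1,p_2,0)$, and let $V$ be a periodic subsolution of \eqref{eq:cell} with $x=x^\rho$ and $c=\bar H^+(x^\rho,p)$. For $n\in\{0,1\}$ let $\chi(y_2)=\Lambda(|y_2-20n|-3)_+^2$. If $\Lambda$ is large, $V+p_2y_2-\chi$ attains its maximum over the strip $|y_2-20n|\le4$ at an interior point. At that point $\kappa\chi'=|\chi'|$ and $|\xi-20n|\le5$. Hence
\[
\bar H^+(x^\rho,p)\ge G\big(x^\rho,y,(p_1,\chi',0)\big)-|\chi'|=|p_1-\alpha(\xi)|+g_\rho(\xi)\ge\dist\big(p_1,\rho(n+2\Z)\big).
\]
For one of the two values of $n$, the last term is at least $\rho/2$.

By uniqueness, $U^+$ does not depend on $x_3$. We write \eqref{eq:eff} at points of differentiability tending to $x^\rho$ and obtain $U^+(x^\rho)\le-\rho/2$.

\emph{Step 4: a candidate subsolution.} Define $\eta$ by $\omega(\eta)=\sqrt{\e/\eta}$, and choose a dyadic $\rho$ with $\omega(\eta)/2<\rho\le\omega(\eta)$. As $\e\to0$, the numbers $\eta$, $\rho$, $\e/\eta$ and $\e/\rho$ tend to $0$. Moreover
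\[
\eta\rho^2\le\e,\qquad r_2(\e)\le4\rho.
\]
Let $Z_n=\{-1,1\}\cup\big([-1,1]\cap\rho(n+2\Z)\big)$. For $n\in\Z$, $a\in Z_n$ and $y=x/\e$, put
\[
w_{n,a}(x)=aT(x_1)-\frac{\eta a^2}2-|20n\e-2\rho|-\e\mu(y_3)\,|\xi-20n-a|,\qquad w=\max_{n,a}w_{n,a}.
\]
The maximum is locally a finite one.

Fix $x$, let $(n,a)$ attain the maximum, and put $r=|\xi-20n-a|$. Let $a^*$ be the projection of $T(x_1)/\eta$ onto $[-1,1]$, and let $\varphi=a^*T(x_1)-\eta(a^*)^2/2$. For every $a'\in[-1,1]$,
\[
a'T(x_1)-\eta(a')^2/2\le\varphi-\eta(a'-a^*)^2/2,
\]
with equality if $|a^*|<1$ or $a'=a^*$. Choose $n'$ with $|\xi-20n'|\le10$. The set $Z_{n'}$ contains $\pm1$ and is $\rho$-dense in $[-1,1]$. So for some $a'\in Z_{n'}$,
\begin{equation}\label{eq:wlow}
w(x)\ge w_{n',a'}(x)\ge\varphi-\e-|20n'\e-2\rho|-11\e\mu.
\end{equation}
Since $20|n-n'|\le r+11$, this gives
\[
\frac\eta{2\e}(a-a^*)^2+(\mu-1)r\le11\mu+12.
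\]
Hence $r<12$ and, for small $\e$, $|a-a^*|\le1/2$. Consequently
\begin{equation}\label{eq:active}
|y_2-20n|\le14,\qquad g_\rho(20n+a)\le\rho\,\one_{\{|x_1|\ge\eta/2\}}.
\end{equation}
Indeed $g_\rho(20n+a)=0$ unless $|a|=1$, and in that case $|a^*|\ge1/2$.

\emph{Step 5: $w-14\e$ is an Ishii subsolution.} Let $q\in D^+w(x)\subset D^+w_{n,a}(x)$. Then $q_1=aT'(x_1)$, $|q_2|\le50$ and $|q_3|\le2r+50\le74$. If $r>0$, then $q_2=-\mu\operatorname{sign}(\xi-20n-a)$.

By \eqref{eq:active}, $\kappa(y_2)=0$ unless $2<|y_2-20n|<5$. In that range $\xi-20n-a$ has the sign of $y_2-20n$. So in all cases
\begin{equation}\label{eq:kq}
\kappa(y_2)q_2\le0.
\end{equation}

Next consider the curve $s\mapsto(y_1,\ y_2+\beta(y_3+s)-\beta(y_3),\ y_3+s)$. Along it $\xi$ is constant, and $w_{n,a}/\e$ equals $-r\mu(y_3+s)$ up to a constant. If $y_3\in O_1$, this gives $q_3+q_2=-2r$. If $y_3\in O_2$, it gives $q_3-q_2=-2r$.

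Suppose that $y_3\in\cK$. Take a sequence $s\uparrow0$ along which the density of $\cK$ in $[y_3+s,y_3]$ converges to some $\vartheta\in[0,1]$. The difference quotients of $\mu$ tend to $2-4\vartheta$, and those of $\beta$ are asymptotically at most $1-\vartheta$ in absolute value. The superdifferential inequality, divided by $s<0$, yields $q_3\le-(2-4\vartheta)r+(1-\vartheta)|q_2|$. Thus
\[
q_3-|q_2|\le-2r+\vartheta(4r-|q_2|)\le-2r,
\]
because either $r=0$ or $|q_2|=\mu\ge48>4r$.

So at every point there is an index $i\in I(y)$ whose sign in $H_i$ satisfies $q_3\pm q_2\le-2r$. By \eqref{eq:active} we also have
\begin{align*}
|q_1-\alpha(\xi)|&\le r+\one_{\{|x_1|>1\}},\\
g(x_2,\xi)&\le r+|x_2-2\rho|+\rho\,\one_{\{|x_1|\ge\eta/2\}},\\
w(x)-14\e&\le|T(x_1)|-|x_2-2\rho|.
\end{align*}
Adding these inequalities and \eqref{eq:kq}, we find
\[
w-14\e+G(x,y,q)\pm q_2\le|T(x_1)|+\one_{\{|x_1|>1\}}+\rho\,\one_{\{|x_1|\ge\eta/2\}}\le f(x).
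\]
The last inequality uses $\omega(s)\ge s$ and $\rho\le\min(1,2\omega(\eta/2))$. Finally, $w+|q|_\infty-100\le0$. This proves the claim.

\emph{Step 6: conclusion.} The constant $-100$ is also a subsolution. So $\max(w-14\e,-100)$ is a bounded Ishii subsolution, and it lies below $U_\e^+$. At $x^\rho$ we have $\varphi=0$ and $\xi=2\rho/\e$, so \eqref{eq:wlow} gives $w(x^\rho)\ge-561\e$. With Step 3, for small $\e$,
\[
U_\e^+(x^\rho)-U^+(x^\rho)\ge\frac\rho2-575\e\ge\frac\rho4\ge\frac{r_2(\e)}{16}.\qedhere
\]
\end{proof}

Theorem \ref{th:null} uses [N] only through Theorem \ref{th:lattice}. With $\omega(r)=r$, the example therefore shows that Theorem \ref{th:lattice} also fails for some interfaces of positive measure.

\section{Appendix: two auxiliary lemmas}

The first lemma is due to Burago \cite{Bu}. The proof is the one reproduced in \cite{TY}, where it is credited to Burago and Perelman.

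\begin{lem}\label{l:cut}
Let $\gamma:[0,\tau]\to\R^d$ be continuous. There are $0=s_0\le\dots\le s_{d+1}=\tau$ and signs $\sigma_l\in\{-1,1\}$ such that $\sum_{l=1}^{d+1}\sigma_l(\gamma(s_l)-\gamma(s_{l-1}))=0$.
\end{lem}

\begin{proof}
For $\zeta$ in the unit sphere of $\R^{d+1}$, let $s_l-s_{l-1}=\tau\zeta_l^2$ and $\sigma_l=\operatorname{sign}\zeta_l$, with any sign if $\zeta_l=0$. The sum is a continuous odd function of $\zeta$ with values in $\R^d$. It vanishes somewhere by the Borsuk--Ulam theorem.
\end{proof}

The second lemma is a standard consequence of doubling the variables.

\begin{lem}\label{l:fuzzy}
Let $f_1,f_2$ be locally Lipschitz, and suppose that $f_1-f_2-\theta|\cdot-\hat x|$ has a local maximum at $\hat x$. Then there are $x_n,x_n'\to\hat x$, $q_n\in D^+f_1(x_n)$ and $q'_n\in D^-f_2(x_n')$ with $\limsup|q_n-q_n'|\le\theta$.
\end{lem}

\begin{proof}
For $x,x'$ in a small closed ball centered at $\hat x$, maximize
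\[
f_1(x)-f_2(x')-n|x-x'|^2-\theta\sqrt{|x-\hat x|^2+1/n}-|x-\hat x|^2.
\]
The maximum points $(x_n,x_n')$ tend to $(\hat x,\hat x)$. The first order conditions give $q_n'=2n(x_n-x_n')$ and $|q_n-q_n'|\le\theta+2|x_n-\hat x|$.
\end{proof}

\end{document}
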